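\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\newcommand{\wa}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\lk}{{\mathrm{lk}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\bten}{\,\ovl{\otimes}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Self-dual precosheaves and the failure of Haag duality}
\author{Claude}
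\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a gauge theory Haag duality fails on solid tori, because of Wilson and 't Hooft loops.
A failure of this kind is recorded by a self-dual precosheaf of abelian groups over the poset of regions of space.
We prove that every self-dual precosheaf of finite abelian groups of bounded exponent arises from an irreducible,
strongly additive, split net of type III factors.
In particular, all the finite higher-form symmetries allowed by the classification of Casini and Mag\'an exist.
This includes the case that they left open: in four spacetime dimensions there is a net whose group of loop observables is $\bZ_2$,
so that the Jones index of a solid torus is $2$.
We also obtain transportable nets whose index distinguishes knots.
In the opposite direction, we prove that covariance under a Dehn twist forces the group of loop observables
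to have the form $H \times \wa H$ familiar from gauge theories, and the index to be a perfect square.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec.intro}

One of the aims of the cohomology of nets initiated by J.E. Roberts is to recognize a gauge theory from its observables \cite{Rob}.
For global symmetries there are both a reconstruction theorem and an existence theorem:
the sectors of a net determine a compact group \cite{DR90}, and every compact group occurs \cite{DP}.
On curved spacetimes, Vasselli has associated with the sectors a 2--group gerbe over the poset of regions \cite{Vas}.
All these invariants come from charges localized in balls, so they say nothing about a theory that has no such charges.

The mark of a local gauge symmetry is found elsewhere.
Let $A_U$ be the algebra generated by the local observables in a region $U$ of space, and let $U'$ be the complement of $U$.
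Causality gives an inclusion
\begin{equation}
\label{eq.intro}
A_U \, \subseteq \, \wa A_U := (A_{U'})' \ .
\end{equation}
For the electromagnetic field and a solid torus $U$ this inclusion is proper: the fluxes through a surface with boundary in $U$
belong only to the larger algebra. Electric and magnetic fluxes with linked boundaries do not commute,
and their commutator is proportional to the linking number \cite{Rob,BCRV2}.
The same pattern is expected in Yang-Mills theories, with the centre of the gauge group in place of the real numbers \cite{CHMP}.

Casini and Mag\'an have given a reconstruction theorem for this situation \cite{CM}.
They work with nets on a spatial slice, with no spacetime symmetry, for which (\ref{eq.intro}) has finite index.
In four spacetime dimensions, and in the absence of sectors, they find that the loop observables are labelled by a finite abelian group $\Gamma$,
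with commutators given by a non-degenerate bicharacter $\kappa$ such that $\kappa(\gamma,\gamma') = \kappa(\gamma',\gamma)^{-1}$.
Lagrangian gauge theories are expected to give the groups $H \times \wa H$ with their standard pairing.
But the condition on $\kappa$ also admits
\[
\Gamma = \bZ_2 \ \ , \ \ \kappa(1,1) = -1 \ .
\]
Here there is a single kind of loop, and it anticommutes with a linked copy of itself.
Whether such a factor $\bZ_2$ can occur is left open in \cite{CM}.
The related results known to us point towards a negative answer.
The analogous commutator vanishes for an electromagnetic field that is linear in the test functions \cite{BCRV1},
and the categorical classification of topological orders in one more dimension produces symplectic groups \cite{JY}.

Here we prove the corresponding existence theorem, and with it that the factor $\bZ_2$ does occur.
The theorem is not limited to homology: the inclusions (\ref{eq.intro}) can be prescribed for all regions at once,
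in every dimension, by an arbitrary self-dual precosheaf.
We then show that a form of general covariance excludes the factor $\bZ_2$.
Thus the splitting of the loop observables into electric and magnetic ones follows from covariance,
and does not follow from locality, additivity, duality for balls and the split property.

The nets that we construct carry no action of a spacetime symmetry group.
We do not decide whether index $2$ is compatible with Poincar\'e covariance alone,
or with the covariance appropriate to theories with Fermi fields.

The sections are arranged as follows.

\medskip

Section \ref{sec.A} fixes our axioms and contains two lemmas on Weyl operators in a stabilizer state.
Nets of this kind have been studied for the toric code in \cite{Naa}.

\medskip

Section \ref{sec.B} introduces self-dual precosheaves, and explains what it means for one of them to be the \emph{defect} of a net.
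The examples are given by homology groups and by non-abelian flat bundles.

\medskip

Section \ref{sec.C} contains the main result, Theorem \ref{thm.main}:
every self-dual precosheaf is the defect of a net of hyperfinite type III$_1$ factors on a separable Hilbert space.
The net is obtained from an increasing sequence of finite stabilizer codes, in which the instances of duality are enforced one at a time.
This scheme is borrowed from the construction of existentially closed structures in model theory.
The point is to carry it out without creating correlations at large distances, which would destroy the split property.

\medskip

Section \ref{sec.D} deals with four spacetime dimensions.
We exhibit the net of index $2$ (Corollary \ref{cor.two}) and a net that detects knots (Corollary \ref{cor.knots}).
Then we give two obstructions to self-linking.
The first one, Proposition \ref{prop.linear}, rests on the Conway-Gordon-Sachs theorem.
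The second one, Theorem \ref{thm.twist}, uses covariance under a Dehn twist and the exchange relation of Levin and Wen \cite{LW}.

\section{Background notions}
\label{sec.A}

\paragraph{Conventions.}
Abelian groups are written additively, except for the circle $\bT$, and $\wa G$ is the dual of $G$.
A bicharacter $b$ on $G$ is \emph{skew} if $b(g,h) = b(h,g)^{-1}$, and \emph{alternating} if $b(g,g) = 1$.
Alternating bicharacters are skew, whereas a skew one only satisfies $b(g,g) = \pm 1$.
We say that $g$ and $h$ \emph{commute} if $b(g,h) = 1$, and $L^\perp$ is the group of elements commuting with $L$.
We use freely the commutation theorems for traces and for tensor products of von Neumann algebras \cite{Tak}.

\subsection{Regions and nets}
\label{sec.A1}

Space is the sphere $M = S^d$, $d \geq 2$, with its geodesic distance; by removing a point one obtains the case of $\bR^d$.
The regular open subsets of $M$ form a Boolean algebra, with complement $U' := M \setminus \ovl U$ and
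join $U \vee Y := \mathrm{int}(\ovl U \cup \ovl Y)$.

A \emph{region} is a regular open set $U \neq \emptyset, M$ which, near each boundary point, is one side of the graph of a Lipschitz function.
The poset of regions is denoted by $\Delta$. The following facts are standard.
\begin{itemize}
\item If $U$ is a region, so is $U'$. The components of $U$ are finitely many regions, with disjoint closures.
\item The graph having the components of $U$ and $U'$ as vertices, and those of $\partial U$ as edges, is a tree
      (by the Jordan-Brouwer theorem).
\item There is $c > 0$ such that, for small $r$, the intersection of $U$ with any ball of radius $r$ centred in $\ovl U$
      contains a ball of radius $cr$.
\item The flow of a smooth vector field transversal to $\partial U$ provides a collar of $\partial U$.
\end{itemize}

\begin{defn}
\label{def.net}
A \textbf{net} $\mA$ assigns to each regular open set $U$ a von Neumann algebra $A_U$ on a fixed separable Hilbert space $\mathcal H$, in such a way that:
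\begin{itemize}
\item[\emph{(A1)}] $A_U$ commutes with $A_{U'}$;
\item[\emph{(A2)}] $A_{U \vee Y} = A_U \vee A_Y$ and $A_M = B(\mathcal H)$;
\item[\emph{(A3)}] if $U,Y \in \Delta$ have disjoint closures, multiplication extends to an isomorphism $A_U \bten A_Y \simeq A_U \vee A_Y$.
\end{itemize}
\end{defn}

These are locality, strong additivity with irreducibility, and the split property.\footnote{Strong additivity is meant for finite joins.
It cannot hold for all infinite ones unless $\mathcal H = \bC$. Indeed, one could then remove from $M$ a sequence of small balls with dense union,
approximating at each step a non-scalar contraction by one localized in what is left.
A weak limit point would be non-scalar and would commute with the algebras of all the balls.}
We define $\wa A_U$ by (\ref{eq.intro}). By (A2), every von Neumann algebra between $A_U$ and $\wa A_U$ is a factor,
because its centre commutes with $A_U \vee A_{U'}$.

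\subsection{Weyl systems}
\label{sec.A2}

Let $V$ be a countable free $\bZ_N$-module, $b$ an alternating bicharacter on $V$, and $\Lambda = \Lambda^\perp$ a subgroup.
By ordering a basis one finds a bicharacter $\psi$ with $b(v,v') = \psi(v,v') \psi(v',v)^{-1}$.
In the group $C^*$-algebra of $V$ twisted by $\psi$, the elements of $\Lambda$ generate a commutative subalgebra.
We extend one of its characters to a state and pass to the GNS representation.
This gives unitaries $W(v)$ with
\[
W(v) W(v') \, = \, \psi(v,v') \, W(v+v') \, = \, b(v,v') \, W(v') W(v) \ ,
\]
and a cyclic unit vector $\Omega$ which is a joint eigenvector of $W(\Lambda)$.

Each $W(v)\Omega$ is again a joint eigenvector, with the eigenvalues multiplied by $b(\cdot,v)$.
Since $\Lambda^\perp = \Lambda$, the Hilbert space is the orthogonal sum of the lines $\bC W(v)\Omega$, indexed by $V/\Lambda$.
For a subgroup $L \subseteq V$, let $P(L)$ be the projection onto the closed span of $W(L)\Omega$.
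If $\Lambda_0 \subseteq \Lambda$, then $P(\Lambda_0^\perp)$ projects onto a joint eigenspace of $W(\Lambda_0)$, so it belongs to $W(\Lambda_0)''$.

\begin{lem}
\label{lem.comm}
Let $L,K \subseteq V$ be commuting subgroups such that
\[
(L \cap \Lambda)^\perp = K + \Lambda \ \ , \ \ (K \cap \Lambda)^\perp = L + \Lambda \ \ , \ \ L + K + \Lambda = V \ .
\]
Then $W(L)' = W(K)''$.
\end{lem}

\begin{proof}
By hypothesis $e := P(K) \in W(L)''$ and $f := P(L) \in W(K)''$.
Put $L_0 := L \cap (K+\Lambda)$ and $K_0 := K \cap (L+\Lambda)$.
Then $L_0 + \Lambda = (L+\Lambda) \cap (K+\Lambda) = K_0 + \Lambda$, so $ef = P(L_0) = P(K_0)$.
For each $l \in L_0$ there are $k \in K_0$ and $\zeta \in \bT$ with $W(l)\Omega = \zeta W(k)\Omega$.
Hence, on the range of $ef$, the vector $\Omega$ is a cyclic trace vector for $W(L_0)''$, and $\zeta W(k)$ is right multiplication by $W(l)$.
So on this range the commutant of $W(L_0)$ is generated by $W(K_0)$.

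Let $t \in W(L)'$. Then $ftf$ commutes with $W(L)$ and with $e$, so it agrees on the range of $ef$ with some $s \in W(K_0)''$.
From $ftf\Omega = s\Omega$ and the definition of $f$ we get $ftf = sf \in W(K)''$.
Applying this to $W(k)^* t W(k')$, with $k,k' \in K$, we find $f_k t f_{k'} \in W(K)''$, where $f_k := W(k) f W(k)^*$.
The projections $f_k$ are pairwise equal or orthogonal, and the distinct ones add up to $P(L+K) = 1$. Thus $t \in W(K)''$.
The opposite inclusion is clear.
\end{proof}

\begin{lem}
\label{lem.split}
Let $L_1,L_2 \subseteq V$ be commuting subgroups whose images in $V/\Lambda$ have finite intersection.
If $W(L_1)''$, $W(L_2)''$ and $W(L_1+L_2)''$ are factors, then multiplication extends to an isomorphism
$W(L_1)'' \bten W(L_2)'' \simeq W(L_1+L_2)''$.
\end{lem}

\begin{proof}
The twisted group algebra of $L_1 \times L_2$ has the two factor representations $W(l_1)W(l_2)$ and $W(l_1) \otimes W(l_2)$.
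Let $\varphi$ and $\varphi_0$ be their vector states given by $\Omega$ and $\Omega \otimes \Omega$, regarded as functions on $L_1 \times L_2$.
Then $\varphi$ is supported on $G := \{ (l_1,l_2) : l_1 + l_2 \in \Lambda \}$, and $\varphi_0$ is the product of $\varphi$ with the
characteristic function of $G_0 := (L_1 \cap \Lambda) \times (L_2 \cap \Lambda)$. By hypothesis $m := [G : G_0]$ is finite.
Extend each character of $G/G_0$ to a character $\chi$ of $L_1 \times L_2$.
The $m$ functions $\chi \varphi$ are states, their average is $\varphi_0$, and one of them is $\varphi$. So $\varphi \leq m \varphi_0$.
The two factor representations are therefore not disjoint, and hence they are quasi-equivalent.
\end{proof}

\section{Self-dual precosheaves}
\label{sec.B}

This section describes the data that we are going to realize, and their meaning for a net.

\subsection{Definition and examples}
\label{sec.B1}

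A precosheaf of abelian groups over $\Delta$ consists of groups $F_U$ and morphisms $\jmath_{YU} : F_U \to F_Y$, $U \subseteq Y$,
which form a functor. We abbreviate $x^Y := \jmath_{YU}(x)$.

\begin{defn}
\label{def.sd}
A \textbf{self-dual precosheaf} $\mF$ is a precosheaf of finite abelian groups over $\Delta$, all annihilated by one integer $N \geq 2$,
together with non-degenerate bicharacters $\omega_U : F_U \times F_{U'} \to \bT$, such that:
\begin{itemize}
\item[\emph{(F1)}] $\omega_{U'}(y,x) = \omega_U(x,y)^{-1}$; moreover $\omega_Y(x^Y,y) = \omega_U(x,y^{U'})$ for $U \subseteq Y$, $x \in F_U$, $y \in F_{Y'}$;
\item[\emph{(F2)}] if $U_i$ are the components of $U$, the map $\bigoplus_i F_{U_i} \to F_U$ is an isomorphism;
\item[\emph{(F3)}] each element of $F_U$ comes from a region whose closure is contained in $U$.
\end{itemize}
\end{defn}

If $S,T$ are disjoint regions, $x \in F_S$ and $y \in F_T$, we write $\omega(x,y) := \omega_U(x^U,y^{U'})$, where $S \subseteq U \subseteq T'$.
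By (F1) this does not depend on $U$, and $\omega(y,x) = \omega(x,y)^{-1}$.
We call $\mF$ \emph{transportable} if $\jmath_{YU}$ is an isomorphism whenever $Y$ is obtained from $U$ by adding a collar.
This implies (F3).

\begin{ex}[Loops]
\label{ex.loops}
Let $d=3$, and let $\Gamma$ be a finite abelian group with a non-degenerate skew bicharacter $\kappa$.
By Alexander duality, $H_1(U)$ and $H_1(U')$ are free abelian groups in perfect duality under the linking number, which is symmetric. Hence
\[
F_U := H_1(U) \otimes \Gamma \ \ , \ \ \omega_U(z \otimes \gamma , z' \otimes \gamma') := \kappa(\gamma,\gamma')^{\lk(z,z')}
\]
is a transportable self-dual precosheaf.
\end{ex}

\begin{ex}[Higher degrees]
\label{ex.higher}
For general $d$, take finite abelian groups $\Gamma_p$, $1 \leq p \leq d-2$, with $\Gamma_{d-1-p} = \wa{\Gamma_p}$ for $2p < d-1$.
If $d = 2p+1$, take also a non-degenerate bicharacter on $\Gamma_p$, skew for odd $p$ and symmetric for even $p$.
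The linking pairings make $F_U := \bigoplus_p H_p(U;\Gamma_p)$ a transportable self-dual precosheaf.
Here the pairings with $2p > d-1$ are defined by (F1), and in the middle degree (F1) holds because linking is $(-1)^{p+1}$-symmetric.
\end{ex}

\begin{ex}[Flat bundles]
\label{ex.knots}
Let $d=3$. For a connected region $T$, let $G(T)$ be the $\bZ_2$-vector space generated by the conjugacy classes of morphisms from $\pi_1(T)$ to the
symmetric group $\mathfrak S_3$, with the trivial class set equal to zero. It is contravariant in $T$.
For a connected region $Y$ put $P_Y := \bigoplus_T G(T)$, where $T$ runs over the components of $Y'$. Restriction makes this covariant in $Y$.
We extend $P$ to $\Delta$ by taking direct sums over components, and set
\[
F_U := P_U \oplus \wa{P_{U'}} \ \ , \ \ \omega_U( (x,\xi) , (y,\eta) ) := \eta(x) \, \xi(y)^{-1} \ .
\]
Transportability and (F1) are clear. For (F2) we need that $P_{U'} \to \bigoplus_i P_{U_i'}$ is bijective.
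Both sides are $\bigoplus_\Sigma G(T_\Sigma)$, where $\Sigma$ runs over the components of $\partial U$,
and $T_\Sigma$ is the side of $\Sigma$ containing the adjacent component of $U$.
The map is the identity on the diagonal, and its entry from $\Sigma$ to $\Sigma_1$ vanishes unless $T_{\Sigma_1} \subseteq T_\Sigma$. So it is invertible.

If $U$ is a ball, then $F_U = 0$. If $U$ is a tubular neighbourhood of a knot, then $F_U = G(U') \oplus \wa{G(U)}$ has order $2^{4+m}$,
where $m$ is the number of conjugacy classes of surjections of the knot group onto $\mathfrak S_3$.
Indeed, the non-surjective morphisms factor through $\bZ$ and contribute two non-trivial classes to each summand.
One has $m=0$ for the unknot and $m=1$ for the trefoil.
\end{ex}

\subsection{The defect of a net}
\label{sec.B2}

\begin{defn}
\label{def.defect}
A net $\mA$ has \textbf{defect} $\mF$ if, for all $U \in \Delta$ and $x \in F_U$, there are unitaries $w_x \in \wa A_U$ normalizing $A_U$,
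with $w_0 = 1$, such that the spaces $A_U(x) := A_U w_x$ satisfy
\[
\wa A_U = \bigoplus_{x \in F_U} A_U(x) \ \ , \ \ A_U(x) A_U(y) = A_U(x+y) \ \ , \ \ A_U(x) \subseteq A_Y(x^Y) \ \ (U \subseteq Y) \ ,
\]
and $t t' = \omega_U(x,y) \, t' t$ for $t \in A_U(x)$, $t' \in A_{U'}(y)$.
In the case of Example \ref{ex.loops} we say that $\mA$ has \textbf{loop group} $(\Gamma,\kappa)$.
\end{defn}

We list some consequences of the definition.
\begin{itemize}
\item The automorphisms $\ad \, w_x$ and the unitaries $w_x w_y w_{x+y}^*$ form a twisted action of $F_U$ on $A_U$ of Busby-Smith type (see \cite{Vas}).
      Its crossed product is $\wa A_U$, so $[\wa A_U : A_U] = |F_U|$.
\item By (F2), $\wa A_U$ is generated by the algebras $\wa A_{U_i}$ of the components. This is a form of the disjoint additivity of \cite{HSSS}.
\item If $\jmath_{YU}$ is an isomorphism, then $\wa A_Y = \wa A_U \vee A_Y$ and $A_U = \wa A_U \cap A_Y$.
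      Thus transportability of $\mF$ has the expected meaning for the net.
\item For a subgroup $G \subseteq F_U$ put $A_U(G) := \bigoplus_{x \in G} A_U(x)$. Then
      \begin{equation}
      \label{eq.perp}
      A_U(G)' = A_{U'}(G^\perp) \ .
      \end{equation}
      If $Y := U_1 \vee U_2$ and $T := U_1 \cap U_2$ are regions, then (A2) and (\ref{eq.perp}) give
      \begin{equation}
      \label{eq.lattice}
      \begin{array}{l}
      A_{U_1}(G_1) \vee A_{U_2}(G_2) = A_Y( \, \jmath_{YU_1} G_1 + \jmath_{YU_2} G_2 \, ) \ , \\[3pt]
      A_{U_1}(G_1) \cap A_{U_2}(G_2) = A_T( \, \jmath_{U_1T}^{-1} G_1 \cap \jmath_{U_2T}^{-1} G_2 \, ) \ .
      \end{array}
      \end{equation}
\end{itemize}

\section{The realization theorem}
\label{sec.C}

We fix a self-dual precosheaf $\mF$ and construct a net with defect $\mF$.
The net will be generated by Weyl operators sitting at points, which we call \emph{spins}.
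The unitaries $w_x$ are first adjoined as independent generators, which we call \emph{loops}.
They are then tied to the spins by enlarging the stabilizer group $\Lambda$.

\paragraph{Sites.}
Put $\eps_n := 2^{-n}$, and choose finite sets $C_1 \subseteq C_2 \subseteq \ldots \subset M$ such that $C_n$ is $\eps_n/(n+2)$-dense.
For each point $p \in \bigcup_n C_n$ choose an ultrafilter of the Boolean algebra of regular open sets containing all those that contain $p$.
We write $p \vdash U$ if $U$ belongs to it. This only serves to allot boundary points: one has
$p \in U \Rightarrow p \vdash U \Rightarrow p \in \ovl U$, and exactly one of $p \vdash U$, $p \vdash U'$ holds.
Let $C_n(U) := \{ p \in C_n : p \vdash U \}$.

A non-empty set $Z \subseteq C_n$ is \emph{chained} if it cannot be divided into two non-empty parts at distance greater than $\eps_n$.
Let $U$ be a connected region, or $U = M$. By \S \ref{sec.A1}, for all large $n$,
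\begin{equation}
\label{eq.dense}
\dist(y, C_n(U)) < \eps_n/2 \ \ , \ \ \forall y \in \ovl U \ .
\end{equation}
As $\ovl U$ is connected, (\ref{eq.dense}) implies that $C_n(U)$ is chained.

\subsection{Finite codes}
\label{sec.C1}

\begin{defn}
\label{def.code}
A \textbf{code of level $n$} is a free $\bZ_N$-module $V$ with a finite basis, an alternating bicharacter $b$ and a subgroup $\Lambda \subseteq \Lambda^\perp$.
Each basis element $g$ is either a \textbf{spin}, whose support $|g|$ is a point of $C_n$,
or a \textbf{loop}, whose support is the closure of a connected region $S$ and which carries a label $x_g \in F_S$. We require:
\begin{itemize}
\item[\emph{(C1)}] spins at different points commute;
\item[\emph{(C2)}] a spin and a loop commute if their supports are at distance at least $\eps_n$;
\item[\emph{(C3)}] $b(g,h) = \omega(x_g,x_h)$ for loops $g,h$ with disjoint supports.
\end{itemize}
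\end{defn}

The support $|v|$ of $v \in V$ is the union of the supports of the basis elements occurring in $v$.
For $\delta > 0$, let
\[
D(\delta) \, \subseteq \, V/\Lambda
\]
be the subgroup generated by the classes having two representatives whose supports are at distance greater than $\delta$.
It measures the correlations of range greater than $\delta$.

An \emph{extension} of $V$ is a code $\wt V$ that contains $V$ as a subgroup, whose bicharacter extends $b$, and such that $\wt\Lambda \cap V = \Lambda$.
Then $V/\Lambda \subseteq \wt V / \wt\Lambda$. We say that an extension of a code of level $n$ is \emph{short-range} if
\[
\wt D(\delta) \subseteq D(\delta) \ \ , \ \ \forall \delta \geq \eps_n \ .
\]
We use three kinds of extension. In each of them, a newly adjoined generator commutes with all the old and new generators unless we say otherwise.

\paragraph{Adding a loop.}
Adjoin a loop with given support and label. Its commutators with the loops of disjoint support are defined by (C3). Keep $\wt\Lambda := \Lambda$.

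\paragraph{Adding a stabilizer.}
For a non-empty $Z \subseteq C_n$, let $V^Z \subseteq V$ be generated by the spins outside $Z$ and the loops at distance at least $\eps_n$ from $Z$.
Let $\phi$ be a character of $V$ and $u \in V$, such that
\begin{equation}
\label{eq.phi}
\phi = 1 \ \text{ on } V^Z \ \ \ , \ \ \ \phi = b(u,\cdot) \ \text{ on } \Lambda \ .
\end{equation}
To each basis element $g \notin V^Z$ assign a point $p(g) \in Z$: its support if $g$ is a spin,
and a point at distance less than $\eps_n$ from $|g|$ if $g$ is a loop.
Adjoin one spin $e_p$ at \emph{every} point $p \in Z$, with $b(e_{p(g)},g) := \phi(g)$. Put
\[
e := \sum_{p \in Z} e_p \ \ \ , \ \ \ \wt\Lambda := \Lambda + \bZ_N (e-u) \ .
\]
Conditions (C1)--(C3) are preserved. We have $b(e,\cdot) = \phi$ on $V$, so $e-u$ commutes with $\Lambda$; clearly $\wt\Lambda \cap V = \Lambda$.
We call this an extension of type $(Z,\phi,u)$.

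\paragraph{Refining.}
For each loop $g$ and each $p \in C_n$ with $\dist(p,|g|) < \eps_n$, adjoin a spin $e_{g,p}$ at $p$, with
$b(e_{g,p},h) := b(g,h)$ for the old spins $h$ at $p$. In the basis replace $g$ by
\begin{equation}
\label{eq.refine}
g^+ := g - \sum_p e_{g,p} \ ,
\end{equation}
with the same support and label as $g$, and keep $\wt\Lambda := \Lambda$.
Then $g^+$ commutes with all spins, and $b(g^+,h^+) = b(g,h)$ for all loops $g,h$. So we obtain a code of level $n+1$.

\begin{lem}
\label{lem.range}
Adding a loop and refining are short-range extensions.
For an extension of type $(Z,\phi,u)$ with $Z$ chained, and $\delta \geq \eps_n$, the group $\wt D(\delta)$ is contained in the one generated
by $D(\delta)$ and by the classes of those $c \in V$ for which there are $a \in V$ and $k \in \bZ_N$ with
\begin{equation}
\label{eq.new}
c \equiv a + ku \pmod{\Lambda} \ \ \ , \ \ \ \dist( |c| , |a| \cup Z ) > \delta \ .
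\end{equation}
In particular, this extension is short-range if $u=0$.
\end{lem}

\begin{proof}
Let $a_1 - a_2 \in \wt\Lambda$, with $\dist(|a_1|,|a_2|) > \delta \geq \eps_n$.
No basis element occurs in both $a_1$ and $a_2$, so there are no cancellations in $a_1 - a_2$.

A newly added loop does not occur in $a_1 - a_2$, so $a_1,a_2 \in V$.
In the case of refining, $a_1 - a_2 \in V$ means that each $e_{g,p}$ has the same coefficient in it as $g^+$.
If this coefficient is not zero, these two basis elements occur in the same $a_i$, as their supports are at distance less than $\eps_n$.
So again $a_1,a_2 \in V$, and their supports in the old basis are contained in those in the new one.
In both cases the class of $a_1$ is in $D(\delta)$.

In the remaining case write $a_1 - a_2 = \lambda + k(e-u)$, $\lambda \in \Lambda$. If $k=0$ we conclude as before.
If $k \neq 0$, then every $e_p$ occurs in $a_1$ or in $a_2$. Since $Z$ is chained they all occur in the same one, say in $a_1$.
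Then $Z \subseteq |a_1|$, and (\ref{eq.new}) holds with $c := a_2$ and $a := a_1 - ke$.
\end{proof}

\subsection{The limit code}
\label{sec.C2}

Choose a countable family of connected regions such that any compact subset of a connected region $Y$ is contained in a member of the family
with closure in $Y$. Enumerate as $(S_k,x_k)$, $k \geq 1$, the pairs formed by a member $S$ and an element of $F_S$.

Let $V_1 := 0$. Given the code $V_n$ of level $n$, \emph{stage $n$} consists of the following finitely many extensions,
each one applied to the result of the previous ones.
\begin{enumerate}
\item Add a loop with support $\ovl{S_n}$ and label $x_n$.
\item Run through all the pairs $(Z,v)$, with $\emptyset \neq Z \subseteq C_n$ and $v \in V_n$. For each pair:
      \begin{itemize}
      \item[(a)] if there is a short-range extension of type $(Z,\phi,0)$ with $\phi(v) \neq 1$, perform one;
      \item[(b)] then, if there is a short-range extension of type $(Z,\phi,v)$, perform one.
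      \end{itemize}
\item Refine. The result is $V_{n+1}$.
\end{enumerate}
From now on $V$, $b$ and $\Lambda$ denote the unions over all stages. The stabilizer group of each finite code is its intersection with $\Lambda$.
We write $g_k^n$, $n \geq k$, for the $k$-th loop during stage $n$. The spins and the elements $g_k^k$ form a basis of $V$.

For a regular open set $U$, let $L_U \subseteq V$ be generated by the spins at the points $p \vdash U$.
For $U \in \Delta$, let $K_U$ be generated by $L_U$ and by the $g_k^n$ with $\dist(S_k,U') \geq \eps_n$. We also set $K_\emptyset := 0$.
These groups increase with $U$, and for $U \in \Delta$ they are the sums of those attached to the components of $U$.
By (\ref{eq.refine}), $g_k^n - g_k^{n+1}$ is a sum of spins at distance less than $\eps_n$ from $S_k$. Hence:
\begin{itemize}
\item[$(*)$] at every sufficiently late stage $n$, a given element of $K_U$ is a combination of spins at points $p \vdash U$
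             and of loops at distance at least $\eps_n$ from $U'$.
\end{itemize}
Sending spins to $0$ and $g_k^n$ to $x_k^U$ defines a morphism $\ell_U : K_U \to F_U$. It is surjective by (F2) and (F3),
and it is compatible with inclusions. From $(*)$ and (C1)--(C3) we get
\begin{equation}
\label{eq.pair}
b(v,v') \, = \, \omega_U( \ell_U(v) , \ell_{U'}(v') ) \ \ , \ \ v \in K_U \, , \ v' \in K_{U'} \ .
\end{equation}
In particular $L_U$ commutes with $K_{U'}$.

\begin{lem}
\label{lem.finite}
If $U,Y \in \Delta$ have disjoint closures, then the images of $K_U$ and $K_Y$ in $V/\Lambda$ have finite intersection.
\end{lem}

\begin{proof}
Choose $m$ with $\eps_m < \dist(U,Y)$. By $(*)$, a class in the intersection belongs to the group $D(\eps_m)$ of $V_n$ for some $n \geq m$.
All the extensions from $V_m$ to $V_n$ are short-range, so this class has a representative in the finite group $V_m$.
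\end{proof}

\begin{lem}
\label{lem.dual}
Let $U$ be a connected region, or $U = M$. Then
\begin{equation}
\label{eq.dual}
(L_U \cap \Lambda)^\perp = K_{U'} + \Lambda \ \ \ , \ \ \ (K_{U'} \cap \Lambda)^\perp = L_U + \Lambda \ .
\end{equation}
\end{lem}

\begin{proof}
The inclusions $\supseteq$ are clear. Let $n$ be so large that (\ref{eq.dense}) holds, and put $Z := C_n(U)$, a chained set.
For each code $X$ of level $n$ met during stage $n$ we have
\begin{equation}
\label{eq.XZ}
X^Z \subseteq K_{U'} \ .
\end{equation}
This is clear for the spins. If $\dist(S_k,Z) \geq \eps_n$, then $\dist(S_k,U) \geq \eps_{n+1}$ by (\ref{eq.dense}), so $g_k^{n+1} \in K_{U'}$;
and $g_k^n - g_k^{n+1}$ is a sum of spins at points of $C_n \setminus Z$. (For $U=M$ one has $X^Z = 0$.)

We prove the first equality. Let $v \notin K_{U'} + \Lambda$, take $n$ so large that $v \in V_n$,
and let $X$ be the code reached when step (a) is considered for $(Z,v)$.
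By (\ref{eq.XZ}) there is a character $\phi$ of $X$ which is trivial on $X^Z + (\Lambda \cap X)$ and has $\phi(v) \neq 1$.
The corresponding extension of type $(Z,\phi,0)$ is short-range by Lemma \ref{lem.range}, so step (a) is performed.
It produces $e \in L_U \cap \Lambda$ with $b(e,v) \neq 1$.

For the second equality, let $v \in (K_{U'} \cap \Lambda)^\perp$, and let $Y_1,\ldots,Y_r$ be the components of $U'$ (none if $U=M$).
The first equality, applied to $Y_j$, gives $v_j \in K_{Y_j'}$ with $v \equiv v_j$ modulo $\Lambda$. Put
\[
E_j := \{ z \in M : \dist(z,Y_j) \geq \eps_n \} \ .
\]
Take $n$ so large that $V_n$ contains $v$ and all the $v_j$, that $(*)$ applies to the $v_j$, and that $\ovl{Y_i} \subseteq E_j$ for $i \neq j$.
A point $p \vdash Y_j'$ of $C_n$ lies in $Z$ or in some $\ovl{Y_i}$ with $i \neq j$. Thus, during stage $n$,
\[
|v_j| \subseteq Z \cup E_j \ .
\]
Let $X$ be the code reached when step (b) is considered for $(Z,v)$.
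By (\ref{eq.XZ}), the character $b(v,\cdot)$ of $\Lambda \cap X$ is trivial on $\Lambda \cap X^Z$.
So it extends to a character $\phi$ of $X$ trivial on $X^Z$, and there is an extension of type $(Z,\phi,v)$.

We claim that it is short-range. Let $\delta \geq \eps_n$, and let $c,a,k$ be as in (\ref{eq.new}), with $u=v$.
By (\ref{eq.dense}), $|c|$ does not meet $\ovl U$. The supports of basis elements are connected, so $c = \sum_j c_j$ with $|c_j| \subseteq |c| \cap Y_j$. Then
\begin{equation}
\label{eq.cj}
c_j \, \equiv \, a + k v_j - \sum_{i \neq j} c_i \pmod{\Lambda} \ ,
\end{equation}
and the right hand side has support in $|a| \cup Z \cup E_j$. The distance from $|c_j|$ to $|a| \cup Z$ is greater than $\delta$.
If $y \in |c_j|$ and $z \in E_j$, a minimal geodesic from $y$ to $z$ meets $\partial Y_j \subseteq \ovl U$ at some point $q$, and
\[
\dist(y,z) \, \geq \, \dist(y,Z) - \dist(q,Z) + \dist(q,z) \, > \, \delta - \eps_n/2 + \eps_n \ .
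\]
So the two sides of (\ref{eq.cj}) have supports at distance greater than $\delta$.
Hence the class of each $c_j$, and so that of $c$, belongs to the group $D(\delta)$ of $X$. By Lemma \ref{lem.range} this proves the claim.

Therefore step (b) is performed, and it produces $e \in L_U$ with $e - v \in \Lambda$.
\end{proof}

\subsection{The net}
\label{sec.C3}

\begin{thm}[Realization of self-dual precosheaves]
\label{thm.main}
Let $d \geq 2$. Every self-dual precosheaf over the poset of regions of $S^d$ is the defect of a net $\mA$.
The net can be chosen so that $A_U$ is a hyperfinite factor of type III$_1$ for each region $U$,
and so that there is a type I factor between $A_U$ and $A_Y$ for all regions with $\ovl U \subset Y$.
\end{thm}

\begin{proof}
For $U=M$, (\ref{eq.dual}) gives $\Lambda^\perp = \Lambda$ and $V = L_M + \Lambda$. So we have the Weyl system of \S \ref{sec.A2}, and we put
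\[
A_U := W(L_U)'' \ \ \ , \ \ \ B_U := W(K_U)'' \ .
\]
Clearly (A1) holds, $A_{U \vee Y} = A_U \vee A_Y$, and $A_U \subseteq B_U \subseteq \wa A_U$ for $U \in \Delta$. Our aim is the identity
\begin{equation}
\label{eq.goal}
(B_{U'})' = A_U \ .
\end{equation}

\textbf{First step: connected regions.}
Since $L_U + K_{U'} \supseteq L_M$, Lemmas \ref{lem.comm} and \ref{lem.dual} prove (\ref{eq.goal}) when $U$ is a connected region or $U=M$.
The latter case says that $A_M = B(\mathcal H)$, which completes (A2).

\textbf{Second step: the grading.}
Let $U \in \Delta$ and $v \in \ker \ell_U$. If $U$ is connected, $W(v)$ commutes with $B_{U'}$ by (\ref{eq.pair}), so $W(v) \in A_U$.
The same follows for all $U$, because by (F2) $\ker \ell_U$ is the sum of the kernels attached to the components.
For $x \in F_U$ choose $v \in K_U$ with $\ell_U(v) = x$ (and $v=0$ for $x=0$), and put $w_x := W(v)$.
This unitary normalizes $A_U$, and $A_U(x) := A_U w_x$ does not depend on the choice of $v$.

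By (\ref{eq.pair}), the unitaries $w_y$, $y \in F_{U'}$, implement an action of $F_{U'}$ on $B_U$,
which multiplies $A_U(x)$ by the character $\omega_{U'}(\cdot,x)$. These characters are distinct.
The spaces $A_U(x)$ are weakly closed, their sum is weakly dense in $B_U$, and the spectral projections of a finite group action are normal.
Hence $B_U = \bigoplus_x A_U(x)$, and the fixed-point algebra is $A_U$.
All the relations of Definition \ref{def.defect} now hold, with $B_U$ in place of $\wa A_U$.

It also follows that (\ref{eq.goal}) for $U$ implies (\ref{eq.goal}) for $U'$.
Indeed, $(B_U)'$ is then the fixed-point algebra of $F_U$ acting on $(A_U)' = B_{U'}$, which is $A_{U'}$.

\textbf{Third step: the split property.}
Let $S,T \in \Delta$ have disjoint closures. The algebras $B_S$, $A_T$ and $B_S \vee A_T$ are factors, by the remark after Definition \ref{def.net}.
Lemmas \ref{lem.split} and \ref{lem.finite} give
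\begin{equation}
\label{eq.tensor}
B_S \vee A_T \, \simeq \, B_S \bten A_T \ ,
\end{equation}
and in particular (A3).

\textbf{Fourth step: arbitrary regions.}
We prove (\ref{eq.goal}) by induction on the number of components of $\partial U$.
It is already known if $U$ or $U'$ is connected. Otherwise the tree of \S \ref{sec.A1} has a path with three edges.
Let $Y$ be the second vertex of a longest path; all its neighbours but one are leaves.
Exchanging $U$ and $U'$ if necessary, we assume that $Y$ is a component of $U'$.
Let $T \subset U$ be the union of the leaves adjacent to $Y$, and let $S$ be the remaining component of $Y'$.
With $U_0 := U \cap S$ and $Y_0 := U' \cap S$, we have the following unions of regions with disjoint closures:
\[
Y' = S \cup T \ \ , \ \ U = U_0 \cup T \ \ , \ \ U' = Y \cup Y_0 \ \ , \ \ U_0' = S' \cup Y_0 \ .
\]
Using (\ref{eq.goal}) for $Y'$, and then (\ref{eq.tensor}) with $B_{Y_0} \subseteq B_S$, we find
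\[
(B_{U'})' \, = \, (A_S \vee A_T) \cap (B_{Y_0})' \, = \, ( A_S \cap (B_{Y_0})' ) \vee A_T \ .
\]
By (\ref{eq.goal}) for $S$ and the inductive hypothesis, $A_S \cap (B_{Y_0})' = (B_{U_0'})' = A_{U_0}$.
This proves (\ref{eq.goal}). Thus $B_U = \wa A_U$ for all regions, and $\mA$ has defect $\mF$.

\textbf{Last step: the type.}
For each $n$ and each pair of distinct points $p,q \in C_n$ at distance at most $\eps_n$,
take a copy of $\bC^3 \otimes \bC^3$ and a unit vector with Schmidt weights $\frac16, \frac13, \frac12$.
Place the two tensor factors at $p$ and $q$.
On the infinite tensor product along these vectors, let $A^0_U$ be generated by the matrix algebras at the points $p \vdash U$.
Then $(A^0_U)' = A^0_{U'}$ \cite{AW66}, and (A2) holds.
Two regions with disjoint closures share finitely many pairs, which gives (A3).
Since $C_n$ is chained, each region $U$ shares infinitely many pairs with $U'$.
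The ratios $2$ and $3$ generate a dense subgroup of $\bR_{>0}$, so $A^0_U$ is a hyperfinite factor of type III$_1$ \cite{AW68}.

The net $A_U \bten A^0_U$ still has defect $\mF$ and satisfies (\ref{eq.tensor}).
Its algebras are of type III$_1$, and they are hyperfinite because $V$ is a union of finite groups.
For this net the isomorphism (\ref{eq.tensor}) is spatial, being an isomorphism of type III factors on separable Hilbert spaces.
Taking $T := U$ and $S := Y'$, we obtain a type I factor between $A_U$ and $(\wa A_{Y'})' = A_Y$.
\end{proof}

Applied to Example \ref{ex.higher}, the theorem shows that arbitrary finite abelian groups occur simultaneously as higher-form symmetries in all degrees,
subject only to duality. In spacetime dimension $d+1 \in 4\bZ$, every non-degenerate skew bicharacter occurs in the middle degree.
This is the condition called a Hermitian character table in \cite{CM}.

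\section{Self-linking in four dimensions}
\label{sec.D}

From now on $M = S^3$.

\subsection{A net of index two}
\label{sec.D1}

Theorem \ref{thm.main} and Example \ref{ex.loops} give:

\begin{cor}
\label{cor.two}
Every finite abelian group with a non-degenerate skew bicharacter is the loop group of a net of type III$_1$ factors.
In particular, there is such a net with
\[
[\wa A_U : A_U] \, = \, 2^{\, \mathrm{rank} \, H_1(U)} \ \ , \ \ \forall U \in \Delta \ .
\]
It satisfies Haag duality for finite unions of balls with disjoint closures, and it has index $2$ for each solid torus.
The non-trivial loop observables of two disjoint solid tori anticommute exactly when the linking number is odd.
\end{cor}

Two features of this net deserve mention.
\begin{itemize}
\item The pairing does not enter (\ref{eq.lattice}). The subgroups obtained by iterating these formulas from the algebras $A_U$ and $\wa A_U$
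      are, for $\Gamma = \bZ_2 \times \bZ_2$, the doubles of those obtained for $\Gamma = \bZ_2$.
      So, as long as the sets involved are regions, the net satisfies the same identities in $\vee$ and $\cap$ as a net with the loop group
      expected for $SU(2)$ Yang-Mills theory. No distributivity or modularity axiom of this kind can separate the two.
\item There is no intermediate family $A_U \subseteq B_U \subseteq \wa A_U$ with $(B_U)' = B_{U'}$
      such that $[B_U : A_U]$ is the same for all unknotted solid tori. Indeed, the indices for $U$ and $U'$ would have product $2$,
      and there are no index values between $1$ and $2$. In the language of gauge theories, no global form can be chosen.
\end{itemize}

In \cite{CM} it is also found that knots carry the same loop observables as the unknot.
By Example \ref{ex.knots}, this needs a hypothesis beyond transportability, such as the weak modularity introduced there.

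\begin{cor}
\label{cor.knots}
There is a net of type III$_1$ factors with transportable defect, satisfying Haag duality for finite unions of balls with disjoint closures,
whose index is $16$ for an unknotted solid torus and $32$ for a tubular neighbourhood of a trefoil.
\end{cor}

\subsection{Linear families of loops}
\label{sec.D2}

In \S \ref{sec.C} the relations between loops hold only up to operators that are limits of local ones.
This is unavoidable for index $2$. The next result is a discrete counterpart of the vanishing theorem of \cite{BCRV1}.
We use the following fact \cite{CG,Sac}: for any piecewise linear embedding of the complete graph $K_6$ in $S^3$,
the sum of the linking numbers of the ten pairs of disjoint triangles is odd.

\begin{prop}
\label{prop.linear}
Let $\mA$ have loop group $(\Gamma,\kappa)$, let $\gamma \in \Gamma$, and embed $K_6$ in $S^3$ as above.
Suppose that there is a projective unitary representation $w$ of the group $Z_1(K_6)$ of integral cycles such that,
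for each oriented triangle $t$, one has $w(t) \in A_{U_t}(t \otimes \gamma)$.
Here $U_t$ is a region containing $t$, and disjoint triangles have disjoint regions. Then $\kappa(\gamma,\gamma) = 1$.
\end{prop}

\begin{proof}
The commutator of $w$ is an alternating bicharacter, that is, a character $\chi$ of $\bigwedge^2 Z_1(K_6)$.
This group embeds in the exterior square of the group of $1$-chains, of which $Z_1(K_6)$ is a direct summand.
For a permutation $\sigma$ of the six vertices, the element
\[
\mathrm{sgn}(\sigma) \ \partial[\sigma_1 \sigma_2 \sigma_3] \wedge \partial[\sigma_4 \sigma_5 \sigma_6]
\]
depends only on the unordered pair of triangles. The sum of these ten elements is zero:
a pair of disjoint edges occurs in exactly two of them, which differ by the transposition of the remaining vertices.
Applying $\chi$ we find $\kappa(\gamma,\gamma)^m = 1$ with $m$ odd. Since $\kappa(\gamma,\gamma) = \pm 1$, the claim follows.
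\end{proof}

\subsection{Covariance under a Dehn twist}
\label{sec.D3}

Regard $S^3$ as the unit sphere of $\bC^2$, and put $R_t := \{ |z_2| < t \}$ for $0 < t < 1$, and $R := R_{0.9}$. The \emph{Dehn twist}
\[
\theta(z_1,z_2) \, := \, ( z_1 \, , \, z_2 \, \ovl{z_1} / |z_1| )
\]
is an orientation preserving diffeomorphism of each solid torus $R_t$. It does not extend to $S^3$.

\begin{defn}
\label{def.twist}
A net is \textbf{twist covariant} if for every $\eps > 0$ there is a unital *-morphism $\tau : A_R \to B(\mathcal H)$ such that
\[
\tau(A_U) \subseteq A_{\theta Y} \ \ \ , \ \ \ A_{\theta U} \subseteq \tau(A_Y)
\]
for all regions $U \subset Y \subseteq R$ with $\dist(U,Y') > \eps$.
\end{defn}

We take this as a hypothesis. Its motivation comes from locally covariant theories with the time-slice property \cite{BFV}.
There one can deform the metric of $R$ into its pull-back under $\theta$ in a short time, as in \cite{FNW},
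and the resulting evolution enlarges localization regions only slightly.
Since $\theta$ changes the spin structure of $R$, this motivation applies to theories without Fermi fields.

\begin{thm}
\label{thm.twist}
Let $\mA$ be a twist covariant net with loop group $(\Gamma,\kappa)$. Then $\kappa$ is alternating.
Consequently $\Gamma \simeq H \times \wa H$ with the standard pairing, the index of every solid torus is the perfect square $|H|^2$,
and the algebras $B_U := A_U(H_1(U) \otimes H)$ satisfy $(B_U)' = B_{U'}$ for all regions.
\end{thm}

\begin{proof}
For $i = 1,2,3$ let $c_i := i/10$. The circles $k_i := \{ z_2 = c_i z_1/|z_1| \}$ are Hopf fibres.
They represent the same generator of $H_1(R_{0.5})$ and have pairwise linking number $1$.
Their images $\theta k_i = \{ z_2 = c_i \}$ bound the disjoint discs $\{ \mathrm{Re} \, z_2 = c_i \, , \, \mathrm{Im} \, z_2 \geq 0 \}$,
so they lie in smooth balls $O_i$ with disjoint closures.
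Choose tubular neighbourhoods $T_i \Subset T_i^+ \Subset R_{0.5}$ of $k_i$, with $\theta T_i^+ \Subset O_i$.

Let $\gamma \in \Gamma$ and $s := \kappa(\gamma,\gamma) = \pm 1$. Take unitaries $w_i \in A_{T_i}(k_i \otimes \gamma)$, so that $w_i w_j = s w_j w_i$ for $i \neq j$.
Then $u_{ij} := w_i w_j^*$ belongs to $A_{R_{0.5}} \cap \wa A_{T_i \cup T_j}$, and
\begin{equation}
\label{eq.exch}
u_{12} \, u_{23} \, = \, u_{13} \, = \, s \, u_{23} \, u_{12} \ .
\end{equation}
Put $t_{ij} := \tau(u_{ij})$, with $\eps$ small. Then $t_{ij} \in A_{R_{0.6}}$, so $t_{ij}$ commutes with the algebra of $R_{0.6}'$.
It also commutes with the image under $\tau$ of the algebra of $R \cap (T_i \cup T_j)'$,
and this image contains the algebra of $R_{0.7} \cap (\theta T_i^+ \cup \theta T_j^+)'$.
By (A2) it follows that $t_{ij} \in \wa A_{O_i \cup O_j}$. This algebra is $A_{O_i} \vee A_{O_j}$, because $H_1(O_i \cup O_j) = 0$.

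By (A3) we can represent the three algebras $A_{O_i}$ on the factors of a tensor product $\mathcal H_1 \otimes \mathcal H_2 \otimes \mathcal H_3$.
There $t_{ij}$ acts on the factors $i$ and $j$, and (\ref{eq.exch}) holds for the $t_{ij}$. For $a \in B(\mathcal H_1)$ it gives
\[
t_{12} \, a \, t_{12}^* = t_{13} \, a \, t_{13}^* \ \ \ , \ \ \ t_{12}^* \, a \, t_{12} = t_{13}^* \, a \, t_{13} \ .
\]
These operators act trivially on the second and third factors. So $t_{12}$ induces an automorphism of $B(\mathcal H_1)$,
and $t_{12} = a_1 a_2$ with unitaries $a_i \in B(\mathcal H_i)$.
Now $a_3 := a_2 t_{23} = a_1^* t_{13}$ acts trivially on the first two factors. Hence $t_{23} = a_2^* a_3$ commutes with $t_{12}$, and $s=1$.

A finite abelian group with a non-degenerate alternating bicharacter is isomorphic to $H \times \wa H$ with the standard pairing.
Then $H^\perp = H$, and the last assertion follows from (\ref{eq.perp}).
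\end{proof}

\begin{rem}
The proof that $s=1$ uses only twist covariance, (A1)--(A3), Haag duality for pairs of balls and the existence of the three unitaries $w_i$.
It therefore excludes self-linking also for nets of infinite index.
On the other hand, it shows that the net of index $2$ in Corollary \ref{cor.two} is not twist covariant.
\end{rem}

\end{document}
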